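# Global Hausdorff Curve Simplification is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global curve simplification asks for a polygonal curve $P'$ with as few vertices as possible within distance $\delta$ of a given curve $P$ with $n$ vertices. We study the undirected Hausdorff distance and the directed Hausdorff distance from $P$ to $P'$ in the plane. For both measures we prove that the problem is complete for the existential theory of the reals, whether the vertices of $P'$ are free or must lie in order on $P$. This holds for polynomially bounded integer input, which proves a conjecture of van de Kerkhof, Kostitsyna, Löffler, Mirzanezhad and Wenk. It also shows that these problems are not in NP unless $\mathrm{NP}=\exists\mathbb R$. When the vertices must lie on $P$, even approximating their number within $n^{1-\varepsilon}$ is $\exists\mathbb R$-hard. When they must be vertices of $P$, the same factor is NP-hard. Finally, we show unconditionally that optimal simplifications can need $2^{\Omega(n)}$ bits.

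## 1 Introduction

Replacing a polygonal curve by a similar curve with fewer vertices is a basic task in cartography, graphics and trajectory analysis. The standard methods of Douglas and Peucker [7] and of Imai and Iri [8] are *local*: they compare each output edge with the piece of the input that it replaces. A *global* simplification only has to be close to the input as a whole. Under the Hausdorff distance this allows one input edge to be covered jointly by output edges that are far apart along the curve.

This freedom is known to make the combinatorial choices hard. We show that it also makes the placement of the vertices as hard as solving arbitrary systems of polynomial inequalities.

### 1.1 Existing Work on Global Hausdorff Simplification

Van Kreveld, Löffler and Wiratma [13] proved NP-hardness when $P'$ must use vertices of $P$, both for the undirected distance and for the distance from $P$ to $P'$. Van de Kerkhof et al. [11] classified global simplification by distance measure and vertex restriction, and proved hardness for several further variants. They left three matters open:

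1. They conjectured that the curve-restricted and non-restricted problems for the distance from $P$ to $P'$ are strongly NP-hard.
2. They asked whether the hard variants belong to NP, pointing to the bit complexity of minimum-link paths [12].
3. They proposed looking for approximation algorithms, especially in the curve-restricted case.

Van de Kerkhof, Kostitsyna and Löffler [10] later proved the non-restricted directed problem NP-hard, using coordinates of factorial size. They showed that it is in NP for $\delta=0$. For $\delta>0$ they left open both membership in NP and whether exponentially many bits may be needed. For the Fréchet distance, which we do not treat, see [4, 5, 11].

Our methods are related to the $\exists\mathbb R$-hardness proofs for guarding [2], convex covering [1] and packing [3]. From [1, 2] we take the idea of expressing an inequality by a segment that two objects must cover together. From Miltzow and Schmiermann [14] we take the idea of shrinking a system by repeated squaring until only low-order Taylor terms matter. Their framework assumes exact addition, which our gadgets do not provide. Constant-factor $\exists\mathbb R$-hardness of approximation has recently been obtained for other problems through a PCP theorem [6, 16]. We do not use such a theorem.

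## 2 Classification

### 2.1 Distance Measures

We call the edges of $P'$ *links*. Following [11], $\overleftarrow{\mathsf H}$ denotes the requirement that every point of $P$ is within distance $\delta$ of $P'$. In that case we say that $P'$ *covers* $P$. The undirected measure $\mathsf H$ also requires every point of $P'$ to be within distance $\delta$ of $P$. All curves lie in the Euclidean plane and may intersect themselves.

### 2.2 Vertex Restrictions

The two curves always share their first point and their last point. There are three models for the remaining vertices of $P'$:

- *vertex-restricted* ($\mathcal V$): they form a subsequence of the vertices of $P$;
- *curve-restricted* ($\mathcal C$): they are arbitrary points of $P$, taken in order along $P$;
- *non-restricted* ($\mathcal N$): they are arbitrary points of the plane.

### 2.3 Problem Overview

The *global curve simplification (GCS)* problem asks whether a valid $P'$ with at most a given number of vertices exists. We write $\mathsf H_{\mathcal C}$, $\overleftarrow{\mathsf H}_{\mathcal N}$, and so on for its variants. Approximation factors refer to the number of vertices, with $\delta$ unchanged. An instance is *small* if $\delta$ and all coordinates are integers of polynomial magnitude.

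The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals. It contains NP, so $\exists\mathbb R$-hardness on small instances implies strong NP-hardness.

**Observation 1.** *All six variants are in $\exists\mathbb R$.*

*Proof.* We may assume that $P'$ has at most $n$ vertices. Quantify over its vertices and, where needed, their positions along $P$. The $\delta$-neighborhood of a segment is convex. So an edge of one curve is within distance $\delta$ of the other curve exactly when it splits into at most $n$ pieces, each with both endpoints within distance $\delta$ of a common edge of the other curve. This is an existential formula of polynomial size. ∎

| Distance | Vertex-restricted | Curve-restricted | Non-restricted |
|---|---|---|---|
| $\overleftarrow{\mathsf H}$, known | strongly NP-hard [13] | weakly NP-hard [11] | NP-hard [10] |
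| $\mathsf H$, known | strongly NP-hard [13] | strongly NP-hard [11] | strongly NP-hard [11] |
| **Both, new** | NP-hard within $n^{1-\varepsilon}$ (Thm 15) | $\exists\mathbb R$-complete, and $\exists\mathbb R$-hard within $n^{1-\varepsilon}$ (Thm 14) | $\exists\mathbb R$-complete (Thm 10) |

*Table 1. Complexity of planar GCS under the Hausdorff distance.*

### 2.4 New Results

In Section 3 we show that systems of sums and squares remain $\exists\mathbb R$-hard when every operation, including addition, has an unknown small error. In Section 4 we realize such systems geometrically. As a by-product, covering a connected set of segments by $k$ strips of given width is $\exists\mathbb R$-complete (Theorem 9).

Sections 5 and 6 derive the results in Table 1. Theorems 10 and 14 hold for small instances, and so prove the conjecture of [11]. The factor $n^{1-\varepsilon}$ is essentially optimal, since $P$ itself is an $n$-approximation. In Section 7 we show that exponentially many bits can be necessary (Theorem 16), which answers the question in [10].

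### 2.5 Discussion

It was observed in [11] that curve-restricted problems appear to be the hardest of the three kinds. Our results make this precise. The vertex-restricted problems are in NP, whereas the curve-restricted optimum cannot even be approximately certified unless $\mathrm{NP}=\exists\mathbb R$.

On the other side, small instances of $\overleftarrow{\mathsf H}_{\mathcal N}$ with $\delta>0$ have an $O(\log n)$-approximation by a standard argument. Sample $P$ at spacing $\delta$. The samples covered by one link lie within $2\delta$ of a line through the extreme ones among them. Run greedy set cover on such lines, replace each chosen line by $O(1)$ parallel links, and join the links.

The exact threshold is essential for $\exists\mathbb R$-hardness. If distance $(1+\varepsilon)\delta$ is tolerated, a solution can be rounded to polynomially many bits.

## 3 Inexact Systems of Inequalities

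All variables in this section are nonnegative reals. Given an inequality $A\le B$ and an assignment, let $M$ be the largest value of a variable in that inequality. For $C\ge1$, the inequality holds

- *$C$-firmly* if $(1+CM)A\le B$, and
- *$C$-loosely* if $A\le(1+CM)B$.

A solution of a system is firm or loose if every inequality holds in that sense. A *primitive system* consists of inequalities of the forms
$$x+y\le z,\qquad z\le x+y,\qquad z\le x^2,\qquad x^2\le z,$$
each on distinct variables, such that no variable is the right side of two inequalities of the last form. In a *compound system*, each side is a sum of one to five terms, and each term is a variable or the square of a variable. Terms may repeat.

**Lemma 2.** *There is a constant $K_0\ge 1$ such that every compound system converts into a primitive system, with $O(1)$ new variables and inequalities per inequality, as follows. For all $C\ge1$ and all assignments with values at most $1/(100C)$:*

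*(a) A $K_0C$-firm solution of the compound system extends to a $C$-firm solution of the primitive one. Each new value is at most $10M$ and is computed by rational operations from $C$ and the values in its compound inequality.*

*(b) A $C$-loose solution of the primitive system restricts to a $K_0C$-loose solution of the compound one.*

*Proof.* We express $x\le z$ as $x+w\le z$ with a new variable $w$. For each term on the left of $A\le B$, introduce a new variable bounding it from above. Add these up one at a time, using a new upper bound for each partial sum. Treat the right side in the same way with lower bounds. Finally, require the left total to be at most the right total. At most 11 primitive inequalities lie between a left term and a right term.

(a) Set every $w$ to $0$. Give every other new variable the value it bounds, multiplied by $1+10CM$ on the left and divided by it on the right. All new values are at most $10M$. So all primitive inequalities hold firmly if $(1+10CM)^{11}A\le B$, which is true for large $K_0$.

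(b) Each primitive inequality holds up to a factor 2, so every new value is $O(M)$. Hence each holds up to a factor $1+O(CM)$, and so does $A\le B$. ∎

Fix $K=10^{10}K_0$. We use two published results.

- **ETR-INV** is $\exists\mathbb R$-complete [2]. An instance $\Phi$ is a list of equations $x=1$, $x+y=z$ and $xy=1$, to be solved with all variables in $[1/2,2]$.
- **Gap bound** [9, Theorem 1]. Let a compact set in $\mathbb R^\nu$, $\nu\ge2$, be defined by $\mu$ non-strict polynomial inequalities of degree at most 2, with integer coefficients of magnitude at most $H$. Then the minimum of a coordinate over the set is either zero or has magnitude at least $(2^{4+\nu/2}\max\{H,2\nu+2\mu\})^{-\nu4^\nu}$.

**Lemma 3.** *Let $\Phi$ be an ETR-INV instance and let $m\ge c|\Phi|$, for a sufficiently large constant $c$. In time polynomial in $m$ we can build a primitive system of size $O(m)$, with distinguished variables $t_0$ and $u$, such that for $1\le C\le2^{m/2}$:*

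*(a) If $\Phi$ is satisfiable and $0<\tau\le1/(KC)$, there is a $C$-firm solution with $t_0=\tau$ and all values at most $20\tau$.*

*(b) If a $C$-loose solution has $t_0>0$ and all values at most $1/(KC)$, then $0<u\le2^{-2^m}$ and $\Phi$ is satisfiable.*

*Proof.* Replace each equation $xy=1$ by $x+y=w$ and $w^2=x^2+y^2+2$, with a new variable $w\le4$. Write all equations and range conditions as inequalities. Make them homogeneous by writing $u$ or $u^2$ for the constant 1. We obtain inequalities $F\le G$ whose sides are sums of at most four $d$-th powers of variables, where $d\in\{1,2\}$ depends on the inequality. They are solvable with $u=1$ exactly when $\Phi$ is satisfiable.

Identify $u$ with $t_m$, and apply Lemma 2 to the following compound system:
$$t_{i-1}^2\le2t_i,\qquad t_i\le2t_{i-1}^2\qquad(1\le i\le m),\tag{1}$$
$$s_0\le2u^2,\qquad s_i\le3s_{i-1}\qquad(1\le i\le m),\tag{2}$$
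$$v\le u+2s_m,\qquad F+u^d\le G+v^d\quad\text{for each }F\le G.\tag{3}$$
Here $u$ is a tiny unit, and $v-u$ is slack that absorbs the errors. Put $C'=K_0C$.

(a) Set $t_i=\tau^{2^i}$, $s_i=2^iu^2$ and $v=u+s_m$, and scale a solution of $\Phi$ by $u$. All values are at most $\tau$. Inequalities (1) and (2) hold with a factor $3/2$ to spare. Each inequality of degree $d$ in (3) has $M=O(u)$, left side $O(u^d)$ and slack at least $2^mu^{d+1}$. As $C'=O(2^{m/2})$, the solution is $C'$-firm, and Lemma 2(a) applies.

(b) The compound system holds $C'$-loosely, and in particular up to a factor 2. By (1), $0<4t_i\le(4t_{i-1})^2$, so $0<u\le2^{-2^m}$. By (2), $s_m\le4\cdot6^mu^2\le u$.

The first inequality of (3) now gives $v\le6u$. Using it again with $M\le6u$ gives $v\le(1+7^mu)u$. The inequalities that come from the range conditions then bound all variables of $F$ and $G$ by $12u$.

Let $\xi$ be the vector of these values divided by $u$. Dividing (3) by $u^d$ gives $F(\xi)\le G(\xi)+8^mu$ for every pair $F,G$. Now minimize $\eta\in[0,1]$ subject to $F(\xi)\le G(\xi)+\eta$ for all pairs, with the unit fixed to 1 and all other coordinates in $[0,12]$. The minimum is at most $8^m2^{-2^m}$. By the gap bound it is zero or at least $2^{-2^{O(|\Phi|)}}$. For large $c$ it is therefore zero, and $\Phi$ is satisfiable. ∎

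## 4 ∃ℝ-Hardness Template: Covering by Strips

### 4.1 Overview

From now on $\delta=1$, and we rescale to integers at the end. The *strip* of a line is the set of points within distance 1 of it. Given a primitive system of size $O(m)$ with a distinguished variable $t_0$, we build a connected set $S$ of $O(m)$ segments in a box $\Omega=[-\rho,\rho]^2$.

The set $S$ contains $k$ *axes*, which are horizontal *rows* and vertical *columns* running across $\Omega$. They force a cover by $k$ strips to place one strip close to each axis. A variable is stored as the slope of the strip at a column. Short segments near the crossings of the axes enforce the inequalities.

We write a line near the row $y=Y$ as $y=Y+h(x)$, and a line near the column $x=X$ as $x=X+h(y)$. The affine function $h$ is its *offset*. If $h$ has slope $b$, put
$$\omega=\sqrt{1+b^2}-1,\qquad\text{so that}\qquad b^2/2-b^4/8\le\omega\le b^2/2.$$
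At position $p$ along the axis and on side $\sigma\in\{+1,-1\}$, the strip extends to distance $1+\sigma h(p)+\omega$ from the axis. We call $\sigma h(p)+\omega$ its *reach* there.

### 4.2 Exact Construction

**Layout.** Let $k=O(m)$ be a sufficiently large multiple of 4. Put $L=100k$, $\rho=4kL$ and $W=2\rho^2$. The $j$-th variable $z$ gets a column at $X_z=4jL$. The $i$-th inequality gets the height $Y_i=4iL$. After placing the gadgets below, we add *idle* axes at further multiples of $4L$, at least one of each direction, until there are $k/2$ rows and $k/2$ columns. Parallel axes will be at least $L-1$ apart.

We use three more parameters, chosen in this order: a large $C$, a small $\gamma\le1/(100W)$, and a much smaller $\tau$. We write $O^*(f)$ for a quantity of magnitude at most $\mathrm{poly}(m)\cdot f$, where the polynomial does not depend on $C$, $\gamma$ or $\tau$. All estimates below hold once $C$, $1/\gamma$ and $1/\tau$ exceed suitable polynomials in $m$.

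**Pins.** A *pin of excess $c$* is a segment of length $1+c$ that leaves an axis perpendicularly, at a given position and on a given side. Every axis gets four *guard* pins of excess $-\gamma$, on both sides at positions $\pm\rho$.

Every variable column gets pins of excess 0 on both sides at position 0. It also gets a pin on side $+1$ at position $L$. This pin has excess $L\tau$ for $t_0$ and excess 0 for all other variables.

**Joints.** Take a column $x=X$, a row $y=Y$, signs $\sigma,\sigma'$, and integer weights $1\le\alpha,\beta\le W$. Their *joint* is the segment
$$\big\{\,\big(X+\sigma(1+\alpha\lambda),\ Y+\sigma'(1-\beta\lambda)\big)\ :\ |\lambda|\le1/(2W)\,\big\}.$$
It passes through a corner of the square in which the strips of the two axes overlap. A vertical segment attaches its endpoint $\lambda=1/(2W)$ to the row.

**Taps.** Let $\kappa\ne0$ be a rational whose numerator and denominator have magnitude at most $2\rho$. A *tap of excess $\kappa z$* on side $\sigma'$ of a row $y=Y$ is a joint with the column of the variable $z$, where
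$$\sigma=-\operatorname{sgn}\kappa,\qquad\beta/\alpha=|\kappa|/(Y+\sigma').$$
Its *position* is $X_z+\sigma$. We will see that it acts like a pin whose length depends on $z$.

**Sum gadget.** Write a linear inequality as $\sum_{j=1}^3\epsilon_jz_j\le0$ with $\epsilon_j=\pm1$, listing the variables by their columns from left to right. Put $p_j=X_{z_j}-\epsilon_j$ and
$$(\mu_1,\mu_2,\mu_3)=(p_3-p_2,\ p_3-p_1,\ p_2-p_1),\qquad(\sigma_1,\sigma_2,\sigma_3)=(+1,-1,+1).$$
The gadget is a row at height $Y_i$ with a tap of excess $\epsilon_jz_j/\mu_j$ on side $\sigma_j$, for each $j$.

**Tilt gadget**, for $z\le x^2$. Put $p=X_z-1$ and $p'=X_x+1$. The gadget is a row at height $Y_i$. On each of its two sides it has a tap of excess $z/2$ and a tap of excess $-|p-p'|\,x$. It exploits that a tilted strip has a larger vertical width.

**Frame gadget**, for $x^2\le z$. Take rows at $Y_i\pm L$ and new columns at $X_z+1\pm L$. They bound a square. Number its sides $j=0,1,2,3$ counterclockwise, starting at the bottom. Add the following:

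- at each corner, a joint with $\alpha=\beta=1$ in the quadrant pointing away from the square;
- at the midpoint of each vertical side, an inward pin of excess 0;
- at the midpoint of each horizontal side, an inward tap of excess $-2Lz$;
- on the bottom row, a tap of excess $|p|\,x$, where $p=(X_x-1)-(X_z+1)$. It faces outward if $p>0$ and inward if $p<0$.

The gadget exploits that rotating the square pulls its corners back from the joints by a quadratic amount.

### 4.3 Proof of the Construction

**Lemma 4.** *If $r$ strips cover a segment, then the line of one of them is within distance $2r$ of every point of the segment.*

*Proof.* One strip contains a subsegment of relative length at least $1/r$. The signed distance to its line is affine along the segment, and lies in $[-1,1]$ on that subsegment. ∎

A choice of one line per axis is *regular* if every line has $|b|\le\gamma$ and $|h|\le2\gamma$ on $[-\rho,\rho]$, and every variable column has $|h(0)|\le\omega$ and $b\ge0$. The *value* of a variable is the slope $b$ at its column.

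**Lemma 5.** *Every cover of $S$ by at most $k$ strips is regular and has $t_0>0$. Each pin or joint meets only the strips of its own axes.*

*Proof.* By Lemma 4, each axis has a line with offset at most $3k$ throughout $\Omega$. These $k$ lines are distinct, so there are no others. Inside $\Omega$, each strip stays within $5k$ of its axis. Since $L=100k$, the last claim follows.

The guard pins give $|h(\pm\rho)|\le\gamma+\omega$. Thus $\rho|b|\le\gamma+b^2/2$ with $|b|\le1$, which gives $|b|\le\gamma$ and $|h|\le2\gamma$.

On a variable column, the pins at position 0 give $|h(0)|\le\omega$. The pin at position $L$ then gives $Lb+b^2\ge0$, with strict inequality for $t_0$. Hence $b\ge0$, and $t_0>0$. ∎

**Lemma 6.** *In a regular choice of lines, all attaching segments are covered. Pins, joints and taps are covered by the strips of their own axes exactly under the following conditions.*

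*(a) For a pin: the reach is at least the excess.*

*(b) For a joint:*
$$\frac{r}{\beta+\sigma\sigma'\alpha b}+\frac{r'}{\alpha+\sigma\sigma'\beta b'}\ge0.$$
*Here $b$ and $b'$ are the slopes at the row and the column, $r$ is the reach of the row at $X+\sigma$ on side $\sigma'$, and $r'$ is the reach of the column at $Y+\sigma'$ on side $\sigma$.*

*(c) For a tap of excess $\kappa z$: the reach $r$ of the row is at least $\kappa z(1+\theta)$, where $\theta=O^*(|b|+z)$ depends on the two lines.*

*Proof.* An attaching segment has length at most $1-1/(2W)\le1-2\gamma$, so it is covered. Part (a) is immediate.

(b) The point of the joint with parameter $\lambda$ is in the row's strip exactly when $-\lambda(\beta+\sigma\sigma'\alpha b)\le r$. It is in the column's strip exactly when $\lambda(\alpha+\sigma\sigma'\beta b')\le r'$. These are a lower and an upper bound on $\lambda$, both of magnitude at most $6\gamma<1/(2W)$. The joint is covered exactly when the lower bound does not exceed the upper bound.

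(c) On a variable column, $r'=\sigma z(Y+\sigma')+O(z^2)$ and $b'=z$. Substitute this into (b). ∎

**Lemma 7.** *Each gadget has the following two properties.*

*(a) If it is covered by the strips of its axes in a regular choice of lines, then its inequality holds $C$-loosely.*

*(b) Suppose that the column of every variable $z$ has offset $h(y)=zy$ with $0\le z\le20\tau$, and that the inequality holds $C$-firmly. Then lines for the gadget's own axes can be chosen so that it is covered. Their offsets have coefficients $O^*(M)$, computed by rational operations from the values in the inequality.*

*Proof.* For (a) it suffices to prove $A\le(1+O^*(M))B$. In (b), $\tau$ is small enough that $CM\le1/100$ and that the lines we choose are regular. In both parts we use the conditions of Lemma 6.

*Sum gadget.* Every affine function $h$ satisfies $\sum_j\mu_j\sigma_jh(p_j)=0$, and this is the only relation among its values at $p_1,p_2,p_3$.

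(a) The taps give $h(p_1),h(p_3)\ge-\omega-2M$ and $h(p_2)\le\omega+2M$. Hence $|b|\le b^2+4M$, so $b=O(M)$. Adding the tap conditions with weights $\mu_j$ gives
$$A-B=\sum_j\epsilon_jz_j\le O^*(M^2).$$
If $A>B$, then $M\le A$, and so $A\le(1+O^*(M))B$.

(b) Firmness gives $M\le B$ and $B-A\ge CM^2/2$. Put $\Delta=(B-A)/3\le M$, and choose $h$ with $\mu_j\sigma_jh(p_j)=\epsilon_jz_j+\Delta$. This is possible because the right sides sum to zero. Each tap has slack at least $\Delta/\mu_j$, which dominates its error $O^*(M^2)$ when $C$ is large.

*Tilt gadget.* (a) The taps at $p$ give $|h(p)|\le\omega$. Together with the taps at $p'$, this yields
$$|b|\le b^2+x\,(1+O^*(|b|+x)).$$
Hence $b=O(x)$, and then $|b|\le x(1+O^*(x))$. Adding the two conditions at $p$ gives $z(1-O^*(M))\le2\omega\le b^2$. So $z\le(1+O^*(M))x^2$.

(b) Take $h(p)=0$ and $b=x/(1+CM/3)$. For large $C$ the taps at $p'$ are covered. Moreover $b^2\ge(1+CM/4)z$, so $2\omega\ge(1+CM/4)(1-M^2)z$. Thus the taps at $p$ are covered too.

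*Frame gadget.* On side $j$, measure positions counterclockwise from the midpoint and offsets outward. Let $e_j$ be the offset at the midpoint and $b_j$ the slope. The corner joints are at positions $\pm(L+1)$. By Lemma 6(b) and rotational symmetry, they are covered exactly when
$$f_j^++f_{j+1}^-\ge0\quad(j\bmod4),\qquad\text{where }f_j^\pm=\frac{e_j\pm(L+1)b_j+\omega_j}{1\pm b_j}.\tag{4}$$
The conditions at the midpoints are
$$\zeta_j:=\omega_j+q_j-e_j\ge0,$$
where $q_j=0$ on the columns and $q_j=2Lz(1+O^*(|b_j|+z))$ on the rows.

(a) Since $2\omega_j\le b_j^2$, we have
$$f_j^++f_j^-=\frac{2\,(e_j+\omega_j-(L+1)b_j^2)}{1-b_j^2}\le\frac{2\,(q_j-\zeta_j-Lb_j^2)}{1-b_j^2}.$$
Summing (4) over $j$ therefore gives
$$\sum_j(Lb_j^2+\zeta_j)\le4Lz\,\big(1+O^*(\max_j|b_j|+z)\big).\tag{5}$$
It follows that $b_j=O(\sqrt z)$ and $e_j=O^*(z)$. Now (4) says that $b_j-b_{j+1}\ge-O^*(z)$. Going around the square, we get $b_j=b_0+O^*(z)$ for all $j$. Then (5) gives $|b_0|\le\sqrt z+O^*(z)$.

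The tap at the column of $x$ gives $x(1-O^*(\sqrt z+x))\le b_0+O^*(z)$. Hence $x^2\le(1+O^*(\sqrt z+x))z$. If $z\ge x^2$ there is nothing to prove, and otherwise $\sqrt z\le x\le M$.

(b) Give all four sides the slope $b=(1+CM/3)x$, and put $q=2Lb^2(1+CM/10)$. Take $e_j=b^2/2-b^4$ on the columns and $e_j=b^2/2-b^4+q$ on the rows. Each corner joins a row and a column, so
$$f_j^++f_{j+1}^-=q-2Lb^2+O^*(b^3).$$
This is nonnegative for large $C$, because $b\le2M$.

The inward pins are covered since $b^2/2-b^4\le\omega$. Firmness gives $q\le2Lz(1-CM/10)$, so the inward taps are covered. The last tap requires $b+O^*(b^2)\ge x(1+O^*(M))$, which also holds for large $C$. ∎

We collect what the later sections need.

**Lemma 8 (Template).** *For a primitive system of size $O(m)$ there are $k=O(m)$ and $\rho,C=\mathrm{poly}(m)$ with the following property. For every integer $R\ge\rho$ we can compute $\tau\le1/(KC)$ and the set $S$, whose coordinates have a common denominator $\mathrm{poly}(m,R)$, such that:*

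*(a) A $C$-firm solution with $t_0=\tau$ and values at most $20\tau$ yields one line per axis, such that their strips cover $S$. The offsets are at most $1/10$ on $[-R,R]$, and are zero on idle axes. Each line is computed by rational operations from at most three values.*

*(b) A cover of $S$ by at most $k$ strips yields a $C$-loose solution with $t_0>0$ and values at most $1/(KC)$. Each value is the slope $dx/dy$ of one of the strips.*

*Proof.* Choose an integer $C$ as in Lemma 7, and then a sufficiently small $\gamma\le1/(KC)$. Next choose $\tau$ so that the offsets in Lemma 7(b), whose coefficients are $O^*(\tau)$, are at most $\gamma$ on $[-R,R]$. We can take $1/\gamma$ and $1/\tau$ to be integers of size $\mathrm{poly}(m,R)$. In (a), the guard pins and the pins of the variable columns are then covered, and Lemma 7(b) covers the rest. Part (b) follows from Lemmas 5 and 7(a). ∎

For large $m$ we have $C\le2^{m/2}$. So for the system of Lemma 3, the set $S$ can be covered by $k$ strips exactly when $\Phi$ is satisfiable. Membership in $\exists\mathbb R$ follows as in Observation 1.

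**Theorem 9.** *Deciding whether a connected set of segments in the plane can be covered by $k$ strips of given width is $\exists\mathbb R$-complete, even for polynomially bounded integer input.*

## 5 ∃ℝ-Completeness of Non-restricted GCS

Apply the template to the system of Lemma 3, with $R=20k\rho$. List the axes as $a_1,\dots,a_k$, alternating between rows and columns, so that $a_1$ is an idle row and $a_k$ is an idle column. Extend the axes beyond $\Omega$. For $1\le j<k$, join $a_j$ to $a_{j+1}$ by a *connector* on the line
$$x+y=(-1)^{j+1}\,10j\rho.$$
Start on $a_1$ at $x=-R$ and end on $a_k$ at $y=-R$. This gives a path with $2k-1$ edges, which runs along each row to the right and along each column downward. We obtain $P$ by inserting into this path a closed walk that traverses exactly $S$. Then $P$ has $O(m)$ vertices.

Suppose that $\Phi$ is satisfiable. Replace each axis of the path by its line from Lemma 8(a), and keep the lines of the connectors. The endpoints stay fixed and every other vertex moves by less than 1. The resulting curve $P'$ has $2k-1$ links and is within Hausdorff distance 1 of the path. It also covers $S$, because its links extend far beyond $\Omega$. Thus $P'$ is valid for $\mathsf H_{\mathcal N}$.

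Conversely, suppose that a curve with at most $2k-1$ links covers $P$. Then the strips of its links cover $P$. By Lemma 4, each connector lies within distance $4k$ of the line of some link. Every connector spans the range $|x-y|\le8\rho$. So in the region $|x-y|\le2\rho$, which contains $\Omega$, the strip of that link stays within $5k$ of the connector.

The connectors are at least $5\rho$ from each other and from $\Omega$. Their $k-1$ strips are therefore distinct and miss $\Omega$. The remaining strips, at most $k$ in number, cover $S$. Hence $\Phi$ is satisfiable.

Scaling by the common denominator makes the instance small.

**Theorem 10.** *The GCS problems for $\overleftarrow{\mathsf H}_{\mathcal N}$ and $\mathsf H_{\mathcal N}$ in the plane are $\exists\mathbb R$-complete, even on small instances.*

## 6 Inapproximability of Curve-restricted GCS

### 6.1 Overview

A single extra link can repair a violated gadget. To obtain a large gap, we use the order along $P$ to keep extra links away from $\Omega$ altogether. A *lock* prevents $P'$ from placing a vertex while $P$ traverses $S$. Afterwards $P$ winds around a large square. Every link that crosses $\Omega$ uses up half a turn, and only $k$ half-turns are available for this purpose.

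### 6.2 Exact Construction

Let $N$ be a positive integer. Put
$$\ell=280N,\qquad\eta=\ell+\rho+2,\qquad R=100N\eta,\qquad Q=[-R,R]^2,$$
and apply the template with this $R$. We write $\langle x,y\rangle=(x-R,\,y+R)$ for *local coordinates*, whose origin $O$ is the upper left corner of $Q$. Define the *teeth*
$$w_i=\langle10i-\ell,\ 2(-1)^{i+1}\rangle\qquad(0\le i\le28N).$$
The curve $P$ has four parts.

1. The *zigzag* $\langle-\ell,-1\rangle,\ w_0,\dots,w_{28N},\ \langle0,1\rangle,\ O$.
2. The *hidden tour*, a closed walk from $O$ that traverses exactly $\partial Q$, the set $S$, and the extensions of the axes to $\partial Q$.
3. The *excursion* $O,\ \langle-\ell,0\rangle,\ \langle-\ell,1\rangle,\ \langle-\ell,0\rangle,\ O$.
4. The *winding*, which follows $\partial Q$ clockwise from $O$ for a length of $T=(4k+11)R+\rho$ and ends at $(R,-\rho)$.

Parts 1 and 3 form the lock. The curve has $n=28N+O(m)$ vertices.

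### 6.3 Proof of the Construction

**Lemma 11.** *Given lines as in Lemma 8(a), there is a valid simplification for $\mathsf H_{\mathcal C}$ with at most $2k+10$ links.*

*Proof.* Begin with $\langle-\ell,-1\rangle,\langle0,-1\rangle,\langle0,1\rangle,\langle-\ell,1\rangle,O$, skipping the hidden tour. These four links cover parts 1 and 3 and stay within distance 1 of the excursion. Next follow the first full turn of the winding, which covers $\partial Q$.

Now cross $Q$ along the column lines, alternately downward and upward. Use the order rightmost, leftmost, second rightmost, second leftmost, and so on. Each crossing skips about half a turn, and each move to the next column is a clockwise link along a side of $Q$. As $k/2$ is even, we finish on the top side.

Go through the corner $(R,R)$ to the right side. Cross $Q$ along the row lines in the same manner, in the order lowest, highest, second lowest, and so on. We finish on the right side after $1+k/2$ complete turns, and follow it down to the end of $P$.

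Each crossing is within distance $1/10$ of its extended axis, and together the crossings cover $S$. ∎

In the next two lemmas, $P'$ is any curve-restricted simplification with fewer than $N$ links that covers $P$.

**Lemma 12.** *No vertex of $P'$ is taken from the hidden tour.*

*Proof.* We use local coordinates. Suppose otherwise, and split $P'$ at its first vertex in the hidden tour into a prefix and a suffix. The zigzag is $x$-monotone with $x\le0$, and the hidden tour has $x\ge0$. So the prefix is $x$-monotone.

Every vertex of the suffix has $y\le0$ or lies on $\{-\ell\}\times[0,1]$. The only possible point of the suffix with $y\ge1$ is thus $\langle-\ell,1\rangle$. So the suffix covers no upper tooth.

Consider a link of the suffix that covers a lower tooth $w_i$ with $0<i<28N$. It has an endpoint $\langle x_0,y_0\rangle$ with $x_0<0$. This endpoint lies in the excursion, so $x_0\ge-\ell$ and $y_0\ge0$. The other endpoint has $y<0$, so it lies in part 2 or part 4. The vertices are ordered along $P$, so there are at most two such links.

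Suppose that such a link covers lower teeth $w_i$ and $w_j$, by points $\langle x_1,y_1\rangle$ and $\langle x_2,y_2\rangle$ respectively. Then $y_1\le-1$ and $y_2\ge-3$, so
$$\frac{x_2-x_0}{x_1-x_0}=\frac{y_0-y_2}{y_0-y_1}\le3.$$
Since $x_1>x_0\ge-\ell$, this gives $x_2+\ell\le3(x_1+\ell)$. Hence $10j-1\le3(10i+1)$, that is, $j\le3i$.

So each of the two links covers teeth in at most one of the index ranges $[N,2N]$, $[7N,8N]$ and $[25N,26N]$. In one of these ranges, all $N+1$ teeth are covered by the prefix. Being $x$-monotone, the prefix then alternates $N$ times between $y\ge1$ and $y\le-1$. This takes $N$ links, a contradiction. ∎

**Lemma 13.** *At most $k$ links of $P'$ come within distance 1 of $\Omega$. Their strips cover $S$.*

*Proof.* Call these links *central*, and let $c$ be their number. Give a vertex in part 1 or 3 the *time* 0, and give a vertex in the winding its arc length along the winding. By Lemma 12 every vertex has a time. A vertex with time $t$ is within $\eta$ of the point of the winding at arc length $t$.

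The *span* of a link is the difference between the times of its endpoints. The spans are nonnegative and sum to $T$. The length of a link is at most its span plus $2\eta$.

A central link $pq$ contains a point $o$ with $\|o\|_\infty\le\eta$. The vectors $p-o$ and $q-o$ have opposite directions, and their maximum norms lie in $[R-2\eta,R+2\eta]$. So $\|p+q\|_\infty\le6\eta$. The corresponding points of $\partial Q$ are therefore antipodal up to an arc of length $16\eta$, and the span is at least $4R-16\eta$.

Say that a link *grazes* a side of $Q$ if it comes within distance 1 of the side and makes an angle below $30^\circ$ with it. Since $R\ge100\eta$, a link grazes at most one side, and a central link grazes none. A link covers a length of at most 4 on a side that it does not graze. On a side that it grazes, it covers at most its own length plus 2. All of $\partial Q$ is covered, so the non-central links have total span at least $8R-N(2\eta+18)$. Therefore
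$$(4k+11)R+\rho=T\ge8R+4Rc-20N\eta.$$
As $\rho+20N\eta<R$, we get $c\le k$. Only central links can cover points of $S$. ∎

Now use the system of Lemma 3. If $\Phi$ is satisfiable, then $2k+11=O(m)$ vertices suffice for both measures, by Lemma 11. Otherwise, Lemmas 13, 8(b) and 3(b) show that more than $N$ vertices are needed for both. For $N=m^{\lceil2/\varepsilon\rceil}$ and large $m$, the ratio exceeds $n^{1-\varepsilon}$. Since $R=\mathrm{poly}(m)$, the instance is small after scaling.

**Theorem 14.** *The GCS problems for $\overleftarrow{\mathsf H}_{\mathcal C}$ and $\mathsf H_{\mathcal C}$ in the plane are $\exists\mathbb R$-complete. For every fixed $\varepsilon\in(0,1)$, given an instance and an integer $k'$, it is $\exists\mathbb R$-hard to distinguish an optimum of at most $k'$ from an optimum above $n^{1-\varepsilon}k'$. Both statements hold on small instances.*

### 6.4 Extending the Construction to Vertex-restricted GCS

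If the lines of Lemma 8(a) come from a short known list, we can make their endpoints vertices of $P$. We reduce from Positive 1-in-3-SAT, which is NP-complete [15]. It asks for a truth assignment that makes exactly one variable true in each of a given list of triples.

Let $u=t_0=s_0$, and introduce $x_i,y_i$ for each Boolean variable. Form the compound system consisting of $2s_j\le s_{j-1}$ for $1\le j\le12$, of $v\le u+s_{12}$, and of $F+u^d\le G+v^d$ for each of the following inequalities $F\le G$ of degree $d$:
$$x_i+y_i\le u,\qquad u^2\le x_i^2+y_i^2,\qquad x_a+x_b+x_c\le u,\qquad u\le x_a+x_b+x_c.$$
Here $i$ ranges over the variables and $\{a,b,c\}$ over the triples. Let $m$ be the size of the system. Apply Lemma 2, the template, and the construction of Section 6.2.

Given a satisfying assignment, take $u=\tau$, $s_j=\tau/3^j$ and $v=u+s_{12}/2$. Take $(x_i,y_i)=(\tau,0)$ for true variables and $(0,\tau)$ for false ones. Every inequality holds with a factor $1+10^{-7}$ to spare, so this solution is $K_0C$-firm.

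Over all satisfying assignments, each value in the primitive system comes from a computable list of $O(1)$ rationals. So each line in Lemma 8(a) comes from a computable list of $O(1)$ rational lines. Subdivide every turn of the winding at its intersections with these lines, and subdivide the zigzag at $\langle0,-1\rangle$. This adds $O(m^2)$ vertices and makes the curve of Lemma 11 vertex-restricted.

Conversely, a vertex-restricted simplification is also curve-restricted. If it has fewer than $N$ links, then Lemmas 13, 8(b) and 2(b) give an assignment with $u>0$ in which every compound inequality holds up to a factor $1+10^{-10}$. Then $v\le1.001u$, and so
$$x_i+y_i\le1.01u,\qquad x_i^2+y_i^2\ge0.99u^2.$$
Thus each $x_i$ is below $0.1u$ or above $0.9u$. Each triple has its sum in $[0.99u,1.01u]$, so it contains exactly one large value. This is a satisfying assignment. We again take $N=m^{\lceil2/\varepsilon\rceil}$.

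**Theorem 15.** *For every fixed $\varepsilon\in(0,1)$, the GCS problems for $\overleftarrow{\mathsf H}_{\mathcal V}$ and $\mathsf H_{\mathcal V}$ in the plane are NP-hard to approximate within $n^{1-\varepsilon}$.*

## 7 Exponential Bit Complexity of Hausdorff Simplifications

Fix a satisfiable $\Phi$ and let $m$ grow. Consider the curve of Section 5, or the curve of Section 6.2 with $N=2k+11$. Both have $O(m)$ vertices. We showed that, in either case, every optimal simplification has at most $k$ links whose strips cover $S$. By Lemmas 8(b) and 3(b), one of these links satisfies
$$0<dx/dy\le2^{-2^m}.$$
If the endpoints of a link have rational coordinates of $s$ bits, its slope is zero or has magnitude at least $2^{-O(s)}$. Hence $s=\Omega(2^m)$. With $N=m^{\lceil2/\varepsilon\rceil}$, the same argument applies to every curve-restricted $n^{1-\varepsilon}$-approximation.

**Theorem 16.** *For each of $\overleftarrow{\mathsf H}_{\mathcal N}$, $\mathsf H_{\mathcal N}$, $\overleftarrow{\mathsf H}_{\mathcal C}$ and $\mathsf H_{\mathcal C}$, there are arbitrarily long small instances on which every optimal simplification has a coordinate that is irrational or needs $2^{\Omega(n)}$ bits. For the two curve-restricted problems and every fixed $\varepsilon\in(0,1)$, there are such instances on which every $n^{1-\varepsilon}$-approximation has a coordinate that is irrational or needs $2^{n^{\Omega(\varepsilon)}}$ bits.*

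## 8 Conclusion

Once its vertices may move continuously, a simplification that must cover the input curve can encode arbitrary real algebra, already in the plane. Requiring the vertices to follow the order of the input also rules out any useful approximation of their number.

Our curves intersect themselves, and we do not know whether the results hold for simple curves. The best approximation factor for the non-restricted problems is also open. So is membership in NP for the hard Fréchet variants, where distant links cannot share the covering of a segment.
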